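\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\omax}{OMAX}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\nph}{\varphi}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}

\title[Automatic complete positivity]{Automatic complete positivity of partially defined Schur multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the positivity domains $\kappa$, over an arbitrary standard measure space, on which
every admissible operator-valued Schur multiplier has a positive extension. Lin and Todorov showed, under a
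richness hypothesis, that this property is equivalent to the maximality of the canonical dual operator
$\cl D$-system structure of $\cl S(\kappa)$. We remove the hypothesis and prove that both properties are
equivalent to an explicit condition on those finite subgraphs of $\kappa$ that contain an atom.
They always hold if the measure is non-atomic, and for countable graphs they are characterised by forbidden
induced subgraphs. We also solve the problem for $k$-positive multipliers: the least $k$ for which
$k$-positivity guarantees a positive extension is $1$, $2$ or $\infty$, and we identify the domains of each kind.
\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

The specified entries of a partial hermitian matrix $\nph$ form a graph $\kappa$, and much of the theory of positive
completions concerns the influence of this graph. Positivity of the fully specified principal submatrices
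suffices for a positive completion exactly when $\kappa$ is chordal, that is, has no induced cycle of length
greater than three \cite{gjsw}. Paulsen, Power and Smith \cite{pps} gave a criterion that applies to every graph:
$\nph$ can be completed if and only if the map $S_{\nph}$ of entry-wise multiplication by $\nph$ is positive on the
operator system $\cl S(\kappa)$ of matrices supported by $\kappa$. If the entries of $\nph$ are operators,
the criterion calls for complete positivity of $S_{\nph}$, and one is led to ask for which $\kappa$ positivity is still enough.

Measurable counterparts of graphs, called positivity domains, were introduced by Levene, Lin and Todorov \cite{llt},
and operator-valued Schur multipliers on them were studied by Lin and Todorov \cite{lt}. Let $\kappa$ be a
positivity domain over a standard measure space $(X,\mu)$, let $\cl D$ be the multiplication algebra of
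$L^{\infty}(X,\mu)$, and call a Schur multiplier $\nph$ on $\kappa$ admissible if $S_{\nph}$ is positive.
The main extension theorem of \cite{lt}, Theorem 7.10 there, assumes that $\kappa$ is \emph{rich}: the positive finite rank
operators are weak* dense in $M_n(\cl S(\kappa))^+$ for each $n$. It states that all admissible multipliers
on such a domain have positive extensions if and only if
\begin{equation}\label{eq_omax}
\cl S(\kappa) = \omax^{w^*}_{\cl D}(\cl S(\kappa)).
\end{equation}
Equality (\ref{eq_omax}) is verified for countable chordal graphs in \cite[Theorem 7.12]{lt}, but the domains that satisfy it
are not determined there.

Here we prove the equivalence without the richness assumption, and we find all domains for which
(\ref{eq_omax}) holds. The first task is short, and the second occupies most of the paper.
It turns out that every obstruction is located at an atom of $\mu$. If $\mu$ is non-atomic, then (\ref{eq_omax})
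holds for \emph{every} positivity domain. A countable graph satisfies (\ref{eq_omax}) if and only if it has no
induced subgraph among
$$C_m \ (m\geq 5), \qquad W_4, \qquad K_{2,3}, \qquad \overline{C_6}, \qquad \overline{P_6}.$$
Thus the four-cycle satisfies (\ref{eq_omax}), whereas the five-cycle and the wheel with four spokes do not.
Theorem \ref{th_one} gives the criterion for a general measure space.
We obtain it by answering the same question for $k$-positive multipliers, for all $k$ at once (Theorem \ref{th_main}).
There are only three possibilities. Either positivity implies complete positivity, or $2$-positivity is the first
condition to do so, or else for every $k$ there is an $M_{k+1}$-valued multiplier that is $k$-positive and has no
positive extension. The size $k+1$ is the smallest possible.

The finite dimensional part of our argument is related to the theory of the sparsity order of a graph, initiated by
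Agler, Helton, McCullough and Rodman \cite{ahmr}. McCullough \cite{mc88, mc93} and Laurent \cite{laurent}
(see also \cite{hk}) described the graphs for which the extreme positive block matrices supported by the graph
have rank at most two. These are the \emph{2-chordal} graphs, and the inflated wheels used below are their building
blocks. Dor-On and Russell \cite{dr} recently proved that the operator system of a finite graph is C*-nuclear
precisely when the graph is 2-chordal; like them, we use edge contractions to reduce to a few small graphs.
These theorems concern a graph as a whole, and they do not distinguish $C_4$ from $W_4$.
Our problem depends instead on the rank of \emph{one prescribed diagonal block} of an extreme matrix. We therefore prove
a structure theorem relative to a given vertex, and show that this rank is unbounded as soon as it can exceed two.
The passage to measurable domains is by random sampling, in the spirit of Koltchinskii and Gin\'e \cite{kg}.

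Section \ref{s_prel} contains the definitions and a duality argument that dispenses with richness.
In Section \ref{s_ext} we construct extreme block matrices with large diagonal blocks, and in Section \ref{s_loc}
we compute the largest possible rank at each vertex of a finite graph. In Section \ref{s_sam} we compare
a positivity domain with its finite samples. The extension theorems are proved in Section \ref{s_pe}.

\section{Preliminaries}\label{s_prel}

In this section we fix notation and express the extension problem as an equality of cones.
Let $(X,\mu)$ be a standard $\sigma$-finite measure space, $H = L^2(X,\mu)$, and
$\cl D = \{M_a : a\in L^{\infty}(X,\mu)\}$ the algebra of multiplication operators on $H$. We write $P(\alpha)$ for
multiplication by the characteristic function $\chi_{\alpha}$, and identify $M_n(\cl B(H)) = M_n\otimes\cl B(H)$ with
$\cl B(L^2(X,\bb{C}^n))$. A square integrable kernel $h$, scalar or operator-valued, defines the operator
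$T_hf(x) = \int h(x,y)f(y)\,d\mu(y)$. For a measurable set $\kappa\subseteq X\times X$, put
$$\cl S_2(\kappa) = \{T_h : h\in L^2(\kappa)\}, \qquad \cl S(\kappa) = \overline{\cl S_2(\kappa)}^{\,w^*}.$$

Throughout, $\kappa$ is a \emph{positivity domain} in the sense of \cite{llt, lt}: up to marginally null sets, it is
symmetric, contains the diagonal, and is the $\omega$-closure of its $\omega$-interior. Apart from the first two
conditions, we use only the following consequences of the definition (see \cite[Proposition 7.4]{lt} for the second).
\begin{itemize}
\item[(P1)] The complement of $\kappa$ differs by a $\mu\times\mu$-null set from a countable union of Borel rectangles.
\item[(P2)] The $\cl D$-bimodule $\cl S(\kappa)$ is an operator system, and so contains $\cl D$.
\end{itemize}
Passing to an equivalent measure changes the objects we consider only by a unitary equivalence. We may therefore
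assume that $\mu$ is a probability measure on a standard Borel space. After a change on a null set, $\kappa$ is a
symmetric Borel set containing the diagonal. The elements of the countable set
$X_{\rm a} = \{x\in X : \mu(\{x\}) > 0\}$ are called \emph{atoms}.

Let $K$ be a separable Hilbert space. A function $\nph\in L^{\infty}(\kappa,\cl B(K))$ is a \emph{Schur multiplier} if
the map $T_h\mapsto T_{\nph h}$ is completely bounded on $\cl S_2(\kappa)$. This map then has a unique weak* continuous
extension $S_{\nph} : \cl S(\kappa)\to\cl B(H\otimes K)$, which is $\cl D$-bimodular \cite[Proposition 7.3]{lt}.
We call $\nph$ \emph{$k$-admissible} if $S_{\nph}$ is $k$-positive, and \emph{admissible} when this holds for $k=1$.
A \emph{positive extension} of $\nph$ is an admissible Schur multiplier on $X\times X$ that equals $\nph$ almost
everywhere on $\kappa$.

\begin{proposition}[{\cite[Proposition 7.5]{lt}}]\label{p_lt}
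A Schur multiplier $\nph : \kappa\to\cl B(K)$ has a positive extension if and only if $S_{\nph}$ is completely positive.
\end{proposition}

For $n,k\in\bb{N}$, let $\cl W_{n,k}(\kappa)$ be the weak* closed convex cone generated by
$$\{D^*SD : S\in M_k(\cl S(\kappa))^+,\ D\in M_{k,n}(\cl D)\}.$$
It is contained in $M_n(\cl S(\kappa))^+$, with equality if $n\leq k$. The cones of
$\omax^{w^*}_{\cl D}(\cl S(\kappa))$ are obtained in \cite[Section 5]{lt} from the same generators, with $k=1$,
by taking finite sums, then the Archimedeanisation, and then the weak* closure. The middle step stays within the norm closure,
so these cones are the cones $\cl W_{n,1}(\kappa)$. Hence (\ref{eq_omax}) says that
$\cl W_{n,1}(\kappa) = M_n(\cl S(\kappa))^+$ for all $n$.

Call a functional $\omega$ on $M_n(\cl B(H))$ \emph{regular} if
\begin{equation}\label{eq_reg}
\omega(T) = \sum_{l=1}^{\infty}\epsilon_l\,(Tf_l,f_l),
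\end{equation}
where $\epsilon_l = \pm1$ and $f_l : X\to\bb{C}^n$ are Borel functions with $\sup_x\sum_l\|f_l(x)\|^2 < \infty$.
Its \emph{kernel} $\sigma(x,y) = \sum_l\epsilon_lf_l(x)f_l(y)^*$ is an everywhere defined, bounded, $M_n$-valued Borel function.
For $h\in L^2(X\times X,M_n)$, $a\in M_n$ and a Borel set $\alpha$, we have
\begin{equation}\label{eq_ker}
\begin{aligned}
\omega(T_h) & = \iint\tr\big(h(x,y)\sigma(y,x)\big)\,d\mu(x)\,d\mu(y),\\
\omega(a\otimes P(\alpha)) & = \int_{\alpha}\tr\big(a\,\sigma(x,x)\big)\,d\mu(x).
\end{aligned}
\end{equation}

\begin{lemma}\label{l_sep}
If $T\in M_n(\cl S(\kappa))^+\setminus\cl W_{n,k}(\kappa)$, then some regular functional is non-negative on
$\cl W_{n,k}(\kappa)$ and negative at $T$.
\end{lemma}

\begin{proof}
The Hahn--Banach Theorem provides a hermitian normal functional $\omega$ with these two properties.
It has the form (\ref{eq_reg}) with Borel functions $f_l$ satisfying $\sum_l\|f_l\|_2^2 < \infty$. Let
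$$Q_j = I_n\otimes P\Big(\Big\{x : \sum\nolimits_l\|f_l(x)\|^2\leq j\Big\}\Big), \qquad j\in\bb{N}.$$
Then $Q_j\to I$ strongly and $Q_j\cl W_{n,k}(\kappa)Q_j\subseteq\cl W_{n,k}(\kappa)$. For large $j$, the regular
functional $\omega(Q_j\cdot Q_j)$ is as required.
\end{proof}

\begin{proposition}\label{p_dual}
Let $n,k\in\bb{N}$. Every $k$-admissible Schur multiplier $\nph : \kappa\to M_n$ has a positive extension if and only if
$\cl W_{n,k}(\kappa) = M_n(\cl S(\kappa))^+$.
\end{proposition}

\begin{proof}
For a Schur multiplier $\nph = (\nph_{p,q}) : \kappa\to M_n$, define a normal functional on $M_n(\cl S(\kappa))$ by
$$\omega_{\nph}(T) = \sum_{p,q=1}^n\big(S_{\nph_{p,q}}(T_{p,q})1,1\big).$$
Let $S\in M_j(\cl S(\kappa))$ and $D = (M_{\xi_{i,p}})_{i,p}\in M_{j,n}(\cl D)$, and regard $\xi = (\xi_{i,p})$ as a vector in
$(H\otimes\bb{C}^n)^j$. By bimodularity,
$$\big(S_{\nph}^{(j)}(S)\xi,\xi\big) = \omega_{\nph}(D^*SD).$$
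Such vectors $\xi$ are dense. Thus $\nph$ is $k$-admissible exactly when $\omega_{\nph}\geq0$ on $\cl W_{n,k}(\kappa)$,
and $S_{\nph}$ is completely positive exactly when $\omega_{\nph}\geq0$ on $M_n(\cl S(\kappa))^+$.

By Proposition \ref{p_lt} and Lemma \ref{l_sep}, it remains to check that the restriction of a regular functional
(\ref{eq_reg}) is of the form $\omega_{\nph}$. Let $f_{l,1},\dots,f_{l,n}$ be the coordinates of $f_l$ and let $V_l$ be the row
$(M_{f_{l,1}},\dots,M_{f_{l,n}})$. As $\sum_lV_l^*V_l$ is bounded, $\Phi(T) = \sum_l\epsilon_lV_l^*TV_l$ is a difference of
normal completely positive maps. Moreover, $\Phi(T_h) = T_{\nph h}$ for the function with entries
$\nph_{p,q}(x,y) = \sum_l\epsilon_l\overline{f_{l,p}(x)}f_{l,q}(y)$. The restriction of this function to $\kappa$ is therefore
a Schur multiplier, and $\omega_{\nph} = \omega$ on $M_n(\cl S(\kappa))$.
\end{proof}

\section{Extreme block matrices}\label{s_ext}

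In this section and the next, graphs are finite and simple, and we use the same symbol for a graph and its vertex set.
We write $x\sim y$ if $x$ and $y$ are adjacent, and $x\perp y$ if they are distinct and non-adjacent.
The complement of $G$ is $\overline{G}$. The cycle, the path and the complete graph on $m$ vertices are
$C_m$, $P_m$ and $K_m$. The wheel $W_4$ consists of $C_4$ and a fifth vertex adjacent to the other four.
Contracting an edge means replacing its ends by one vertex, adjacent to all of their other neighbours.

Let $\cl P_n(G)$ be the cone of positive block matrices $A = (A_{x,y})_{x,y\in G}$, with blocks in $M_n$, such that
$A_{x,y} = 0$ whenever $x\perp y$. A non-zero element is \emph{extreme} if it spans an extreme ray.
Each element of $\cl P_n(G)$ is a finite sum of extreme ones.

A \emph{representation of $G$ of size $n$} is a family of operators $B_x : \bb{C}^n\to L$, $x\in G$, whose ranges span the
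non-zero Hilbert space $L$, such that $B_x^*B_y = 0$ whenever $x\perp y$. The non-zero elements of $\cl P_n(G)$ are exactly the
Gram matrices $(B_x^*B_y)_{x,y}$ of such representations. A representation is \emph{rigid} if every selfadjoint
$R\in\cl B(L)$ satisfying
\begin{equation}\label{eq_R}
B_x^*RB_y = 0 \quad\mbox{whenever } x\perp y
\end{equation}
is a scalar. The next observation goes back to \cite{ahmr}.

\begin{lemma}\label{l_rigid}
A representation is rigid if and only if its Gram matrix is extreme.
\end{lemma}

\begin{proof}
The row operator $B = (B_x)_x$ is surjective, so $R\mapsto B^*RB$ is a bijection from $\{R : 0\leq R\leq I\}$ onto
$\{A : 0\leq A\leq B^*B\}$. Such a matrix $B^*RB$ lies in $\cl P_n(G)$ exactly when (\ref{eq_R}) holds.
Since the selfadjoint solutions of (\ref{eq_R}) form a real vector space containing $I$, the assertion follows.
\end{proof}

\begin{definition}\label{d_loc}
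The \emph{local order} $r(G,v)$ of a vertex $v$ is the supremum of $\rank B_v$ over all rigid representations of $G$, of all sizes.
We call $v$ \emph{$n$-full} if $G$ has a rigid representation of size $n$ in which $B_v$ is injective,
and \emph{wild} if it is $n$-full for every $n\geq2$.
\end{definition}

Let $\cl Q_n(G,v)$ be the cone of finite sums of matrices $A\in\cl P_n(G)$ whose block $A_{v,v}$ is singular.
Its generators of trace one form a compact set whose convex hull omits $0$, so $\cl Q_n(G,v)$ is closed.
By Lemma \ref{l_rigid},
\begin{equation}\label{eq_full}
v \mbox{ is $n$-full} \quad\Longleftrightarrow\quad \cl Q_n(G,v)\neq\cl P_n(G).
\end{equation}

\begin{lemma}\label{l_perm}
Each of the following conditions implies that $v$ is $n$-full in $G$:

(i) \ \ $v$ is $n$-full in an induced subgraph of $G$;

(ii) \ some vertex $u$ is $n$-full in $G\setminus\{v\}$, and $x\perp v$ implies $x\perp u$;

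(iii) $v$ is $n$-full in a graph $G'$ obtained from $G$ by contracting an edge not incident with $v$.
\end{lemma}

\begin{proof}
For (i), extend a rigid representation by zero operators. For (ii), extend it by $B_v = B_u$.

(iii) Let $uu'$ be the contracted edge and $\pi : G\to G'$ the quotient map. Define
$J : (\bb{C}^n)^{G'}\to(\bb{C}^n)^G$ by $J\xi = \xi\circ\pi$. The map $A\mapsto J^*AJ$ sends $\cl P_n(G)$ into $\cl P_n(G')$ and
preserves the $(v,v)$-block. Hence it sends $\cl Q_n(G,v)$ into $\cl Q_n(G',v)$.

Let $A'\in\cl P_n(G')$ be invertible. Every vertex and every edge of $G'$ has a preimage in $G$, so $A' = J^*A_0J$ for some
selfadjoint $A_0$ whose $(x,y)$-block vanishes whenever $x\perp y$. Let $N\in\cl P_n(G)$ be the matrix of the quadratic form
$\|\xi_u-\xi_{u'}\|^2$. Its kernel is the range of $J$, on which the form of $A_0$ is positive definite.
Taking a Schur complement, we see that $A_0+tN\geq0$ for large $t$. Thus $A' = J^*(A_0+tN)J$ is in the image of $\cl P_n(G)$.
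If $\cl Q_n(G,v) = \cl P_n(G)$, the closed cone $\cl Q_n(G',v)$ therefore contains a dense subset of $\cl P_n(G')$.
Now apply (\ref{eq_full}).
\end{proof}

Let $\Lambda$ be the graph on six vertices consisting of a triangle and a path of length three issuing from one of its vertices.
Let $\cl F$ be the family of the seven graphs whose \emph{complements} are
$$C_5,\quad P_6,\quad C_6,\quad \Lambda,\quad K_2\sqcup K_2\sqcup K_2,\quad K_3\sqcup K_2,\quad P_4\sqcup K_2.$$
Note that $C_5$ and $K_{2,3}$ belong to $\cl F$. All members of $\cl F$ except $\overline{\Lambda}$ occur among McCullough's
forbidden subgraphs, which are recalled in Section \ref{s_pe}.

\begin{proposition}\label{p_wild}
Every vertex of every graph in $\cl F$ is wild.
\end{proposition}

\begin{proof}
Fix $n\geq2$. In $M_n$, let $S = \diag(1,\dots,n)$, let $E$ be the projection onto the constant vectors, and let $T = I+E$.
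Only scalars commute with both $S$ and $T$. If $R_1,R_2$ are selfadjoint and $Z$ is positive and invertible, then
\begin{equation}\label{eq_int}
R_1Z = ZR_2 \quad\Longrightarrow\quad R_1 = R_2 \mbox{ and } R_2Z = ZR_2.
\end{equation}
Indeed, taking adjoints gives $ZR_1 = R_2Z$, so $Z^2R_2 = ZR_1Z = R_2Z^2$ and $R_2$ commutes with $Z$.

We describe representations by labelling the vertices of the complement with block columns, written here as rows.
In each case the ranges of the labels span $L$, and labels joined by an edge of the complement have orthogonal ranges.
Let $R = (R_{ij})$ denote a selfadjoint solution of (\ref{eq_R}).

For the first four graphs take $L = (\bb{C}^n)^3$ and set
\begin{gather*}
b_1 = (I,0,0),\qquad b_2 = (0,I,0),\qquad b_3 = (0,0,I),\\
p = (I,0,-S),\qquad q = (0,I,-T),\qquad g = (S,T,I).
\end{gather*}
The labels are as follows:
\begin{itemize}
\item on $C_5$, in cyclic order, $b_1,\ b_2,\ p,\ g,\ q$;
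\item on $P_6$, in order, $b_1,\ b_2,\ p,\ g,\ q,\ b_1$;
\item on $C_6$, in cyclic order, $b_1,\ b_2,\ p,\ (S,0,I),\ (-S^{-1},T,I),\ q$;
\item on $\Lambda$, the labels $b_1,b_2,b_3$ on the triangle and $b_2,p,g,q$ along the path.
\end{itemize}
In the first three cases, the equations $b_1^*Rb_2 = b_2^*Rp = b_1^*Rq = 0$ give $R_{12} = R_{23} = R_{13} = 0$.
In the fourth, the triangle gives the same conclusion. The other edges at $p$ and $q$ now yield
$R_{11}S = SR_{33}$ and $R_{22}T = TR_{33}$. By (\ref{eq_int}), $R$ is a scalar. All labels are injective.

For the remaining graphs take $L = (\bb{C}^n)^2$. Label the three edges of $K_2\sqcup K_2\sqcup K_2$ by
$$\{(I,0),(0,I)\},\qquad\{(I,-S),(S,I)\},\qquad\{(I,-T),(T,I)\}.$$
Then $R_{12} = 0$, $R_{11}S = SR_{22}$ and $R_{11}T = TR_{22}$, so $R$ is a scalar. Again all labels are injective.

On $K_3\sqcup K_2$, label the triangle by $(I,0)$, $(0,E)$, $(0,I-E)$ and the edge by $(I,-S)$, $(S,I)$.
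The triangle forces $R_{12} = 0$ and $R_{22}E = ER_{22}$, and the edge forces $R_{11}S = SR_{22}$. Hence $R$ is a scalar.
The labels on the edge are injective, and the injective label $(I,0)$ can be placed at any vertex of the triangle.
On $P_4\sqcup K_2$, label the path by going once round this triangle, so that its two ends have the same label.
The equations are unchanged, and any prescribed vertex of the path can be given the label $(I,0)$.
\end{proof}

\section{The local order of a vertex}\label{s_loc}

In this section, we compute $r(G,v)$ for every finite graph and every vertex. A \emph{clique cutset} of $G$ is a
(possibly empty) clique whose removal leaves a disconnected graph, and $G$ is \emph{prime} if it has no clique cutset.
For $Y\subseteq G$, let $N(Y)$ be the set of vertices outside $Y$ that have a neighbour in $Y$.

\begin{definition}\label{d_wheel}
A graph $U$ is an \emph{inflated wheel} if it has a partition $U = U_0\cup U_1\cup\dots\cup U_4$, with $U_1,\dots,U_4$ non-empty,
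such that $x\perp y$ exactly when one of $x,y$ lies in $U_1$ and the other in $U_3$, or one lies in $U_2$ and the other in $U_4$.
The set $U_0$, which may be empty, is the \emph{hub}. Its complement is the \emph{rim}, and $U_1,\dots,U_4$ are the \emph{rim classes}.
\end{definition}

\begin{lemma}\label{l_add}
Suppose that $G$ consists of an induced inflated wheel $U$ and one further vertex $w$, whose neighbours do not form a clique.
Suppose that some vertex $v$ on the rim of $U$ is not wild in $G$. Then $M = \{x\in U : x\perp w\}$ is either empty or a rim class.
In particular, $G$ is an inflated wheel with $v$ on its rim.
\end{lemma}

\begin{proof}
Assume that $M$ is neither empty nor a rim class. We will find an induced subgraph $F\in\cl F$ that meets every rim class,
and that contains $v$ if $v\in M$. This leads to a contradiction. Indeed, if $v\in F$, then $v$ is wild by Proposition \ref{p_wild} and
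Lemma \ref{l_perm} (i). If $v\notin F$, then $v\sim w$, and Lemma \ref{l_perm} (ii) applies to $F\cup\{v\}$ and a vertex of $F$ from the class of $v$.

If $M\subseteq U_0$, let $F$ consist of $w$, a vertex of $M$, and one vertex from each rim class. Then $\overline{F} = K_2\sqcup K_2\sqcup K_2$.
Otherwise choose a rim vertex $u\in M$, with $u = v$ if $v\in M$, and number the classes so that $u\in U_1$.

\smallskip

\noindent{\it Case 1: there exist $a\in U_1\setminus M$ and $c\in U_3\setminus M$.}
Choose $b\in U_2$ and $d\in U_4$, and let $F = \{a,c,u,w,b,d\}$. The edges of $\overline{F}$ are given by
$a\perp c\perp u\perp w$ and $b\perp d$, together with none, one or both of $w\perp b$ and $w\perp d$.
Accordingly, $\overline{F}$ is $P_4\sqcup K_2$, $P_6$ or $\Lambda$.

\smallskip

\noindent{\it Case 2: $U_1\subseteq M$ or $U_3\subseteq M$.}
As $w$ has two non-adjacent neighbours, there exist $b\in U_2\setminus M$ and $d\in U_4\setminus M$.
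If there is a vertex $c\in U_3\cap M$, then $F = \{u,c,w,b,d\}$ has complement $K_3\sqcup K_2$.
If not, then $U_1\subseteq M$ and, since $M\neq U_1$, there is a vertex $x\in M\cap(U_0\cup U_2\cup U_4)$.
Choose $c\in U_3$ and let $F = \{c,u,w,x,b,d\}$. The edges of $\overline{F}$ are given by $c\perp u\perp w\perp x$ and $b\perp d$,
together with $x\perp d$ if $x\in U_2$, or $x\perp b$ if $x\in U_4$. Thus $\overline{F}$ is $P_4\sqcup K_2$ or $P_6$.

\smallskip

For the last assertion, add $w$ to the hub if $M$ is empty, and to the class opposite to $M$ otherwise.
\end{proof}

\begin{theorem}\label{th_prime}
If a prime graph is neither complete nor an inflated wheel, then all of its vertices are wild.
\end{theorem}

\begin{proof}
Let $G$ be prime and not complete, and suppose that $v\in G$ is not wild. We show that $G$ is an inflated wheel.
By Lemma \ref{l_perm}, $v$ does not become wild when other vertices are deleted or when edges not incident with $v$ are contracted.

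Assume first that the set $\{x : x\perp v\}$ is non-empty, and let $Y$ be one of its connected components. The set $N(Y)$ consists of
neighbours of $v$ and separates $Y$ from $v$. Hence it contains vertices $b\perp d$. A shortest path from $b$ to $d$ with
interior in $Y$ forms, together with $v$, an induced cycle of length at least four. A cycle of length at least five could be
contracted to $C_5\in\cl F$ along edges not incident with $v$, so the length is four.
We may therefore choose a maximal induced inflated wheel $U\subseteq G$ with $v$ on its rim.
By Lemma \ref{l_add}, the neighbours in $U$ of any vertex outside $U$ form a clique.

Suppose that $U\neq G$, and let $Y'$ be a component of $G\setminus U$. The set $N(Y')\subseteq U$ is not a clique,
for otherwise it would be a clique cutset separating $Y'$ from the non-empty set $U\setminus N(Y')$.
Hence $Y'$ contains a path $w_1,\dots,w_l$ such that $N(\{w_1,\dots,w_l\})\cap U$ is not a clique.
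Take $l$ minimal; then $l\geq2$. Delete all vertices outside $U\cup\{w_1,\dots,w_l\}$ and contract $w_2,\dots,w_l$ to a single vertex.
The resulting graph consists of $U$ and two adjacent vertices $w,w'$. The neighbours in $U$ of each of these two vertices form a clique,
and the union of the two cliques is not a clique.

Let $C\subseteq U$ be a four-cycle through $v$ with one vertex in each rim class. Lemma \ref{l_add}, applied after contracting $ww'$,
shows that at least three vertices of $C$ are adjacent to $w$ or to $w'$. Interchanging $w$ and $w'$ if necessary,
we can list $C$ in cyclic order as $y_1,y_2,y_3,y_4$, so that the neighbours of $w$ in $C$ are $y_1$ and $y_2$, and $w'\sim y_3$.
The set of neighbours of $w'$ in $C$ is then $\{y_3,y_4\}$, $\{y_2,y_3\}$ or $\{y_3\}$. We show that in each case $v$ is wild in $F = C\cup\{w,w'\}$.

In the first case, $\overline{F}$ is the six-cycle $w,y_3,y_1,w',y_2,y_4$, so $F\in\cl F$. In the other two cases,
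$y_1,w,w',y_3,y_4$ is an induced five-cycle, and we need only consider $v = y_2$. In the second case, $y_4$ is the only
non-neighbour of $y_2$ in $F$, and $y_4\perp w$; so Lemma \ref{l_perm} (ii) applies. In the third case,
contracting $y_1w$ turns $F$ into $K_{2,3}$, with $\{y_2,y_4,w'\}$ as its larger part; so Lemma \ref{l_perm} (iii) applies.
This contradiction shows that $G = U$.

Finally, assume that $v$ is adjacent to all other vertices. The graph $G\setminus\{v\}$ is not complete, and it is prime,
since adding $v$ to one of its clique cutsets would give a clique cutset of $G$. Choose in it a vertex $u$ that has a non-neighbour.
By Lemma \ref{l_perm} (ii), $u$ is not wild in $G\setminus\{v\}$. By what we have proved, $G\setminus\{v\}$ is an inflated wheel, and hence so is $G$.
\end{proof}

\begin{theorem}\label{th_loc}
Let $v$ be a vertex of a finite graph $G$, and let $\cl G$ be the collection of prime, non-complete induced subgraphs of $G$ that contain $v$.

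(i) \ \ If every member of $\cl G$ is an inflated wheel with $v$ on its rim, then $r(G,v) = 1$.

(ii) \ If every member of $\cl G$ is an inflated wheel, and $v$ lies in the hub of at least one, then $r(G,v) = 2$ and $v$ is $2$-full.

(iii) In all other cases, $v$ is wild and $r(G,v) = \infty$.

\noindent In particular, if $k\in\bb{N}$ and $r(G,v) > k$, then $v$ is $(k+1)$-full.
\end{theorem}

\begin{proof}
Part (iii) follows from Theorem \ref{th_prime} and Lemma \ref{l_perm} (i). A representation on $L = \bb{C}$ that vanishes off $v$ shows that $r(G,v)\geq1$.

For the upper bounds, let $(B_x)$ be a rigid representation on $L$ with $B_v\neq0$, and let $U = \{x : B_x\neq0\}$.
For $Y\subseteq U$, write $Q_Y$ for the projection onto the span of the ranges of $B_x$, $x\in Y$.
We claim that $U$ is prime. Otherwise, let $Z$ be a clique cutset and $Y$ a component of $U\setminus Z$.
Then $Q_YB_y = B_y$ for $y\in Y$, and $Q_YB_y = 0$ for all other $y\notin Z$. Every non-adjacent pair has a vertex outside $Z$,
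so $Q_Y$ is a non-scalar solution of (\ref{eq_R}). This proves the claim.

In cases (i) and (ii), $U$ is therefore complete or an inflated wheel. If it is complete, every $R$ solves (\ref{eq_R}), and $\dim L = 1$.
If it is an inflated wheel, every $R$ commuting with $Q_{U_1}$ and $Q_{U_2}$ solves (\ref{eq_R}). These two projections thus act
irreducibly, which forces $\dim L\leq2$ \cite{halmos}. If $v$ is on the rim of $U$, the range of $B_v$ is also orthogonal to that of a non-zero $B_x$,
and so $\rank B_v = 1$.

In case (ii), $v$ is the hub of an induced copy of $W_4$. Choose non-commuting projections $P,Q\in M_2$, label the rim in cyclic order
by $P,Q,I-P,I-Q$, and let $B_v = I$. A solution of (\ref{eq_R}) commutes with $P$ and $Q$, so this representation is rigid and $v$ is $2$-full.
\end{proof}

\section{Finite samples of a positivity domain}\label{s_sam}

In this section, we show that the cones $\cl W_{n,k}(\kappa)$ are governed by the local orders of the atoms.
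For a finite set $F\subseteq X$, let $\kappa[F]$ be the graph on $F$ in which distinct points $x,y$ are adjacent if $(x,y)\in\kappa$.
We say that \emph{almost every finite set} has a given property if, for each $m\in\bb{N}$, the set $\{x_1,\dots,x_m\}$ has it for
$\mu^m$-almost all $(x_1,\dots,x_m)$. In that case, for almost every finite set, all non-empty subsets have the property as well.

\begin{definition}\label{d_ord}
The \emph{atomic order} $r(\kappa)$ is the least $k\in\bb{N}$ such that almost every finite set $F$ satisfies
$$r(\kappa[F],v)\leq k \quad\mbox{for all } v\in F\cap X_{\rm a}.$$
If there is no such $k$, we set $r(\kappa) = \infty$.
\end{definition}

The atomic order does not change if $\mu$ is replaced by an equivalent measure or $\kappa$ is altered on a null set.
By Theorem \ref{th_loc}, it equals $1$, $2$ or $\infty$.

Fix a sequence of Borel sets that generates the Borel $\sigma$-algebra of $X$ and includes the sides of the rectangles in (P1)
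and all sets $\{v\}$, $v\in X_{\rm a}$. Let $\Pi_s$ be the finite partition generated by its first $s$ terms, and let $\alpha_s(x)$ be
the cell containing $x$. For an integrable function $g$ on $X$, let $E_sg(x)$ be its mean over $\alpha_s(x)$.
For a function on $X\times X$, let $E_sg(x,y)$ be its mean over $\alpha_s(x)\times\alpha_s(y)$. Means over null sets are taken to be zero.
By the Martingale Convergence Theorem, $E_sg\to g$ almost everywhere, and also in $L^2$ if $g$ is square integrable.

Call a finite set $F$ \emph{generic} if $\mu(\alpha_s(x)) > 0$ for all $x\in F$ and all $s$ and, for distinct $x,y\in F$,
\begin{itemize}
\item[(G1)] if $(x,y)\in\kappa$, then $E_s\chi_{\kappa}(x,y)\to1$;
\item[(G2)] if $(x,y)\notin\kappa$, then $E_s\chi_{\kappa}(x,y) = 0$ for all large $s$.
\end{itemize}
Almost every finite set is generic. For (G2), note that almost every point outside $\kappa$ lies in one of the rectangles from (P1),
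and that this rectangle eventually contains the cell of the point.

Let $F$ be generic, and let $s$ be so large that the cells $\alpha_s(x)$, $x\in F$, are distinct. The functions
$e_x^s = \mu(\alpha_s(x))^{-1/2}\chi_{\alpha_s(x)}$ are then orthonormal. Let $R_{x,y}^s$ be the rank one operator with kernel
$e^s_x(x')e^s_y(y')$, and $T_{x,y}^s\in\cl S_2(\kappa)$ the operator with kernel $\chi_{\kappa}(x',y')e^s_x(x')e^s_y(y')$.

\begin{lemma}\label{l_lift}
Let $F$ be generic and $A\in\cl P_j(\kappa[F])$. There are numbers $\delta_s\geq0$, tending to zero, such that
$$L_s(A) := \sum_{x\neq y}A_{x,y}\otimes T_{x,y}^s + \sum_x(A_{x,x}+\delta_sI)\otimes P(\alpha_s(x))$$
belongs to $M_j(\cl S(\kappa))^+$ for all large $s$.
\end{lemma}

\begin{proof}
Let $\delta_s$ be the norm of the selfadjoint operator $\Delta_s = \sum_{x\neq y}A_{x,y}\otimes(T^s_{x,y}-R^s_{x,y})$.
The Hilbert--Schmidt norm of $T^s_{x,y}-R^s_{x,y}$ is $(1-E_s\chi_{\kappa}(x,y))^{1/2}$, so $\delta_s\to0$ by (G1).
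By (P2), $L_s(A)\in M_j(\cl S(\kappa))$. It is the sum of the three positive operators
$$\sum_{x,y}A_{x,y}\otimes R^s_{x,y},\qquad \sum_xA_{x,x}\otimes\big(P(\alpha_s(x))-R^s_{x,x}\big)$$
and $\Delta_s+\delta_s\sum_xI\otimes P(\alpha_s(x))$.
\end{proof}

\begin{proposition}\label{p_nec}
If $\cl W_{k+1,k}(\kappa) = M_{k+1}(\cl S(\kappa))^+$, then $r(\kappa)\leq k$.
\end{proposition}

\begin{proof}
Put $n = k+1$. Let $F$ be generic, $G = \kappa[F]$ and $v\in F\cap X_{\rm a}$. For $T\in M_j(\cl B(H))$, let $\Gamma_s(T)$ be the block matrix with blocks
$$\Gamma_s(T)_{x,y} = \big((T_{p,q}e_y^s,e_x^s)\big)_{p,q=1}^j,\qquad x,y\in F.$$
The map $\Gamma_s$ is a compression, hence positive and weak* continuous. Let $s$ be large. By (G2), $\Gamma_s$ maps $M_n(\cl S(\kappa))^+$ into $\cl P_n(G)$.
Also $\alpha_s(v) = \{v\}$, so for $S\in M_k(\cl S(\kappa))^+$ and $D\in M_{k,n}(\cl D)$ the block
$$\Gamma_s(D^*SD)_{v,v} = D(v)^*\,\Gamma_s(S)_{v,v}\,D(v)$$
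has rank at most $k$. Since $\cl Q_n(G,v)$ is closed, it contains $\Gamma_s(\cl W_{n,k}(\kappa))$.

Let $A\in\cl P_n(G)$. By the hypothesis and Lemma \ref{l_lift}, $\Gamma_s(L_s(A))\in\cl Q_n(G,v)$. This matrix has off-diagonal blocks
$E_s\chi_{\kappa}(x,y)A_{x,y}$ and diagonal blocks $A_{x,x}+\delta_sI$, so it converges to $A$. Hence $\cl Q_n(G,v) = \cl P_n(G)$.
By (\ref{eq_full}) and Theorem \ref{th_loc}, $r(G,v)\leq k$.
\end{proof}

The converse requires two lemmas. Given the kernel $\sigma$ of a regular functional and a block matrix $A$ indexed by a finite set $F\subseteq X$, write
$$\langle A,\sigma\rangle = \sum_{x,y\in F}\tr\big(A_{x,y}\,\sigma(y,x)\big).$$
The first lemma explains why non-atomic points cause no obstruction: the rank at such a point can be reduced to one
at the cost of an error on the diagonal alone.

\begin{lemma}\label{l_ineq}
Suppose that $r(\kappa)\leq k$. Let $\omega$ be a regular functional that is non-negative on $\cl W_{n,k}(\kappa)$, let $\sigma$ be its kernel, and set
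$\beta = \sup_x\|\sigma(x,x)\|$. Then almost every finite set $F$ satisfies
\begin{equation}\label{eq_ineq}
\langle A,\sigma\rangle\geq-(n+1)\beta\sum_{x\in F\setminus X_{\rm a}}\tr A_{x,x}\quad\mbox{for all } A\in\cl P_n(\kappa[F]).
\end{equation}
\end{lemma}

\begin{proof}
Write $\sigma_0(x) = \sigma(x,x)$. Almost every finite set $F$ is generic, satisfies $r(\kappa[F],v)\leq k$ at each of its atoms $v$, and has the property that
$$E_s\sigma_0(x)\to\sigma_0(x)\quad(x\in F),\qquad E_s(\chi_{\kappa}\sigma)(x,y)\to(\chi_{\kappa}\sigma)(x,y)\quad(x,y\in F,\ x\neq y).$$
Fix such a set.

Suppose first that all diagonal blocks of $A\in\cl P_n(\kappa[F])$ have rank at most $k$. Write $A_{x,y} = B_x^*B_y$, and factor $B_x = V_xd_x$,
where $d_x\in M_{k,n}$ and $V_x$ is an operator on $\bb{C}^k$ with the same range as $B_x$. Then $S = (V_x^*V_y)_{x,y}$ belongs to
$\cl P_k(\kappa[F])$, and $A_{x,y} = d_x^*S_{x,y}d_y$. Let
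$$D_s = \sum_{x\in F}\mu(\alpha_s(x))^{-1/2}\,d_x\otimes P(\alpha_s(x))\in M_{k,n}(\cl D).$$
By Lemma \ref{l_lift} and (\ref{eq_ker}), for large $s$ we have
\begin{align*}
0\leq\omega(D_s^*L_s(S)D_s) = {} & \sum_{x\neq y}\tr\big(A_{x,y}\,E_s(\chi_{\kappa}\sigma)(y,x)\big)\\
& + \sum_x\tr\big((A_{x,x}+\delta_sd_x^*d_x)\,E_s\sigma_0(x)\big).
\end{align*}
Letting $s\to\infty$, we obtain $\langle A,\sigma\rangle\geq0$.

Both sides of (\ref{eq_ineq}) are additive in $A$, so it suffices to prove it for extreme $A$. In that case $\rank A_{v,v}\leq k$ for every atom $v\in F$.
Put $Z_x = I$ for $x\in F\cap X_{\rm a}$. For $x\in F\setminus X_{\rm a}$, put $Z_x = \zeta_x\zeta_x^*$, where the random vectors $\zeta_x$ are independent
and uniformly distributed on $\{-1,1\}^n$. The random matrix $(Z_xA_{x,y}Z_y)_{x,y}$ lies in $\cl P_n(\kappa[F])$, and all of its diagonal blocks have rank at most $k$.
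By the previous paragraph, its expectation $A'$ satisfies $\langle A',\sigma\rangle\geq0$.

Since $\bb{E}Z_x = I$, the matrices $A$ and $A'$ can differ only in the diagonal blocks at points $x\in F\setminus X_{\rm a}$.
At such a point $Z_x^2 = nZ_x$, so $A'_{x,x}$ is positive with trace $n\tr A_{x,x}$. Therefore
$$\big|\tr\big((A_{x,x}-A'_{x,x})\sigma(x,x)\big)\big|\leq(n+1)\beta\tr A_{x,x},$$
and (\ref{eq_ineq}) follows.
\end{proof}

The second lemma is a simple instance of the approximation of integral operators by random matrices studied in \cite{kg}.
We include a proof for matrix-valued kernels.

\begin{lemma}\label{l_rand}
Let $h : X\times X\to M_n$ be a square integrable Borel function with $h(y,x) = h(x,y)^*$, and let $c\geq0$ satisfy $T_h+cI\geq0$.
Let $x_1,x_2,\dots$ be independent random points with law $\mu$. Let $N_m$ be the $m$ by $m$ block matrix with zero diagonal blocks and
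off-diagonal blocks $\frac1mh(x_i,x_j)$, and let $t_m$ be the least $t\geq0$ for which $N_m+tI\geq0$. Then $\limsup_m\bb{E}t_m\leq c$.
\end{lemma}

\begin{proof}
Fix $s$, and let $N'_m = (\frac1mE_sh(x_i,x_j))_{i,j=1}^m$, diagonal blocks included. Set
$$\rho_m = \max\left\{\frac{|\{i\leq m : x_i\in\alpha\}|}{m\,\mu(\alpha)} : \alpha\in\Pi_s,\ \mu(\alpha) > 0\right\}.$$
These random variables are uniformly bounded and tend to $1$ almost surely, so $\bb{E}\rho_m\to1$.
Almost surely, no $x_i$ lies in a null cell. Given $\xi = (\xi_i)\in(\bb{C}^n)^m$, let
$$g = m^{-1/2}\sum_{i=1}^m\mu(\alpha_s(x_i))^{-1}\chi_{\alpha_s(x_i)}\,\xi_i.$$
Then $(N'_m\xi,\xi) = (T_hg,g)\geq-c\|g\|^2$, and the Cauchy--Schwarz inequality on each cell gives $\|g\|^2\leq\rho_m\|\xi\|^2$.
Hence $t_m\leq c\rho_m+\|N_m-N'_m\|$. With all matrices given their Hilbert--Schmidt norms,
$$\bb{E}\|N_m-N'_m\|_{\rm HS}^2\leq\|h-E_sh\|_2^2+\frac1m\|E_sh\|_{\infty}^2.$$
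As $E_sh$ takes finitely many values, $\limsup_m\bb{E}t_m\leq c+\|h-E_sh\|_2$. Now let $s\to\infty$.
\end{proof}

\begin{proposition}\label{p_suf}
If $r(\kappa)\leq k$, then $\cl W_{n,k}(\kappa) = M_n(\cl S(\kappa))^+$ for every $n\in\bb{N}$.
\end{proposition}

\begin{proof}
Let $\omega$, $\sigma$ and $\beta$ be as in Lemma \ref{l_ineq}. By Lemma \ref{l_sep}, it is enough to show that $\omega\geq0$ on $M_n(\cl S(\kappa))^+$.
Set $\gamma = n(n+2)\beta$. We first prove that
\begin{equation}\label{eq_lower}
T\in M_n(\cl S_2(\kappa)),\quad c\geq0,\quad T+cI\geq0\quad\Longrightarrow\quad\omega(T)\geq-\gamma c.
\end{equation}
Write $T = T_h$, where $h$ is Borel, vanishes everywhere outside $\kappa$, and satisfies $h(y,x) = h(x,y)^*$.
In the notation of Lemma \ref{l_rand}, let $F = \{x_1,\dots,x_m\}$, and define $J : (\bb{C}^n)^F\to(\bb{C}^n)^m$ by $(J\xi)_i = \xi_{x_i}$.
The matrix $A = \frac1mJ^*(N_m+t_mI)J$ belongs to $\cl P_n(\kappa[F])$, and
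$$\langle A,\sigma\rangle = \frac1{m^2}\sum_{i\neq j}\tr\big(h(x_i,x_j)\sigma(x_j,x_i)\big)+\frac{t_m}m\sum_{i=1}^m\tr\sigma(x_i,x_i).$$
The last term is at most $n\beta t_m$. Almost surely, each $x\in F\setminus X_{\rm a}$ occurs only once among $x_1,\dots,x_m$, and so $A_{x,x} = \frac{t_m}mI$.
Lemma \ref{l_ineq} therefore gives, almost surely,
$$\frac1{m^2}\sum_{i\neq j}\tr\big(h(x_i,x_j)\sigma(x_j,x_i)\big)\geq-(n+1)n\beta t_m-n\beta t_m = -\gamma t_m.$$
By (\ref{eq_ker}), the left hand side has expectation $\frac{m-1}m\omega(T)$. Lemma \ref{l_rand} now yields (\ref{eq_lower}).

On the real space of selfadjoint compact operators on $L^2(X,\bb{C}^n)$, consider the sublinear functional
$$p(T) = \gamma\sup\{(T\xi,\xi) : \|\xi\|\leq1\}.$$
Applying (\ref{eq_lower}) to $-T$, we see that $\omega(T)\leq p(T)$ for all selfadjoint $T\in M_n(\cl S_2(\kappa))$.
By the Hahn--Banach Theorem, the restriction of $\omega$ to these operators has a real linear extension $\omega'\leq p$.
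It is bounded, and it is positive because $p(-T) = 0$ when $T\geq0$. Thus $\omega'$ is given by a positive trace class operator,
and extends to a positive normal functional on $M_n(\cl B(H))$. This functional agrees with $\omega$ on $M_n(\cl S_2(\kappa))$,
and hence on its weak* closure $M_n(\cl S(\kappa))$. So $\omega\geq0$ on $M_n(\cl S(\kappa))^+$.
\end{proof}

\section{Positive extensions}\label{s_pe}

We can now prove the main result of the paper.

\begin{theorem}\label{th_main}
Let $\kappa$ be a positivity domain over a standard measure space, and let $k\in\bb{N}$. These conditions are equivalent:

(i) \ \ for each separable Hilbert space $K$, all $k$-admissible Schur multipliers $\nph : \kappa\to\cl B(K)$ have positive extensions;

(ii) \ all $k$-admissible Schur multipliers $\nph : \kappa\to M_{k+1}$ have positive extensions;

(iii) $\cl W_{n,k}(\kappa) = M_n(\cl S(\kappa))^+$ for every $n\in\bb{N}$;

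(iv) \ $r(\kappa)\leq k$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is immediate, (ii)$\Rightarrow$(iv) follows from Propositions \ref{p_dual} and \ref{p_nec}, and
(iv)$\Rightarrow$(iii) is Proposition \ref{p_suf}.

(iii)$\Rightarrow$(i) Let $\nph$ be $k$-admissible. For $S\in M_k(\cl S(\kappa))^+$ and $D\in M_{k,n}(\cl D)$,
$$S_{\nph}^{(n)}(D^*SD) = (D\otimes I_K)^*\,S_{\nph}^{(k)}(S)\,(D\otimes I_K)\geq0.$$
By (iii) and weak* continuity, $S_{\nph}$ is completely positive, and Proposition \ref{p_lt} applies.
\end{proof}

The size $k+1$ in (ii) cannot be lowered. Indeed, by Proposition \ref{p_dual} with $n = k$, a $k$-admissible multiplier with values in $M_k$
has a positive extension on any domain.

The case $k = 1$ contains \cite[Theorem 7.10]{lt}, with no richness assumption, and identifies the domains in question.

\begin{theorem}\label{th_one}
For a positivity domain $\kappa$, these conditions are equivalent:

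(i) \ \ for each separable Hilbert space $K$, all admissible Schur multipliers $\nph : \kappa\to\cl B(K)$ have positive extensions;

(ii) \ all admissible Schur multipliers $\nph : \kappa\to M_2$ have positive extensions;

(iii) $\cl S(\kappa) = \omax^{w^*}_{\cl D}(\cl S(\kappa))$;

(iv) \ for almost every finite set $F$: if $F$ contains an atom and $\kappa[F]$ is prime, then $\kappa[F]$ is either complete or
an inflated wheel with no atom in its hub.
\end{theorem}

\begin{proof}
If (iv) holds, then for almost every finite set it holds for all non-empty subsets. By Theorem \ref{th_loc},
(iv) is therefore equivalent to $r(\kappa) = 1$. Apply Theorem \ref{th_main} with $k = 1$.
\end{proof}

\begin{theorem}\label{th_two}
For a positivity domain $\kappa$, these conditions are equivalent:

(i) \ \ for each separable Hilbert space $K$, all $2$-admissible Schur multipliers $\nph : \kappa\to\cl B(K)$ have positive extensions;

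(ii) \ for some $k\in\bb{N}$, all $k$-admissible Schur multipliers $\nph : \kappa\to M_{k+1}$ have positive extensions;

(iii) for almost every finite set $F$: if $F$ contains an atom and $\kappa[F]$ is prime, then $\kappa[F]$ is either complete or an inflated wheel.
\end{theorem}

\begin{proof}
By Theorem \ref{th_main}, (i) says that $r(\kappa)\leq2$ and (ii) says that $r(\kappa) < \infty$. By Theorem \ref{th_loc}, each is equivalent to (iii).
\end{proof}

In the absence of atoms, condition (iv) of Theorem \ref{th_one} is vacuous.

\begin{corollary}\label{c_diff}
If $\mu$ is non-atomic, then $\cl S(\kappa) = \omax^{w^*}_{\cl D}(\cl S(\kappa))$ for every positivity domain $\kappa$, and every admissible
operator-valued Schur multiplier on $\kappa$ has a positive extension.
\end{corollary}

We turn to the discrete case. Call a graph, finite or not, \emph{2-chordal} if it has no induced subgraph among
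\begin{equation}\label{eq_list}
C_m\ (m\geq5),\quad K_{2,3},\quad\overline{C_6},\quad\overline{P_6},\quad K_{2,2,2},\quad\overline{P_4\sqcup K_2}.
\end{equation}
McCullough's theorem \cite{mc93} (see also \cite[Theorem 15]{laurent} and \cite[Section 2]{dr}) states that a finite graph is 2-chordal
if and only if it can be built from induced subgraphs of inflated wheels by repeated gluing along cliques.
We use it only to restate our criteria in terms of forbidden subgraphs.

\begin{corollary}\label{c_disc}
Let $\kappa$ be a graph on a countable set with counting measure.

(i) \ The equality $\cl S(\kappa) = \omax^{w^*}_{\cl D}(\cl S(\kappa))$ holds, or equivalently all admissible operator-valued Schur multipliers on $\kappa$
have positive extensions, if and only if $\kappa$ has no induced subgraph among $C_m$ $(m\geq5)$, $W_4$, $K_{2,3}$, $\overline{C_6}$ and $\overline{P_6}$.

(ii) For each $k\geq2$, all $k$-admissible operator-valued Schur multipliers on $\kappa$ have positive extensions if and only if $\kappa$ is 2-chordal.
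\end{corollary}

\begin{proof}
Every point is an atom, and ``almost every finite set'' means ``every non-empty finite set''. By Proposition \ref{p_wild} and Lemma \ref{l_perm},
the graphs in (\ref{eq_list}) have wild vertices. Hence $r(\kappa) = \infty$ unless $\kappa$ is 2-chordal.

Suppose that $\kappa$ is 2-chordal, and let $G$ be a finite, prime, non-complete induced subgraph. By McCullough's theorem, $G$ is an induced subgraph
of an inflated wheel $U$. It meets two opposite rim classes, say $U_1$ and $U_3$. It then meets both $U_2$ and $U_4$, since otherwise
$G\setminus(U_1\cup U_3)$ would be a clique cutset. So $G$ is an inflated wheel. By Theorem \ref{th_loc}, $r(\kappa) = 2$ if $\kappa$ has an induced
copy of $W_4$, and $r(\kappa) = 1$ if it does not. The last two graphs in (\ref{eq_list}) contain induced copies of $W_4$,
and both assertions follow from Theorem \ref{th_main}.
\end{proof}

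Combining (ii) with the theorem of Dor-On and Russell \cite{dr} quoted in the introduction, we see that the operator system of a finite graph
is C*-nuclear exactly when $S_{\nph}$ is completely positive for every $2$-admissible multiplier $\nph$ on the graph.

\begin{remark}\label{r_mixed}
When both atoms and a non-atomic part are present, the position of the atoms matters. Given a finite graph $G$, replace each vertex $x$ by a space $X_x$
that is either a single atom or an interval with Lebesgue measure. Let $\kappa$ be the union of the rectangles $X_x\times X_y$ with $x = y$ or $x\sim y$.
If $G = W_4$, then $r(\kappa) = 1$ when the hub is an interval and $r(\kappa) = 2$ when it is an atom, whatever the choices on the rim.
If $G = C_5$, then $r(\kappa) = 1$ when all five spaces are intervals, and $r(\kappa) = \infty$ as soon as one of them is an atom.
\end{remark}

\begin{remark}\label{r_rich}
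Domains that are not rich do exist. It is shown in \cite{llt} that $\cl S(\kappa)$ need not contain a positive rank one operator.
Such a system contains no non-zero positive operator of finite rank either. Indeed, the kernel of such an operator has the form $(f(x),f(y))$
with $f : X\to\bb{C}^d$. On some set $\alpha$ of positive measure, $f$ is so close to a fixed non-zero vector that the kernel does not vanish on
$\alpha\times\alpha$. Then $\alpha\times\alpha\subseteq\kappa$ up to a null set, and the positive rank one operator $T_{\chi_{\alpha\times\alpha}}$ lies in $\cl S(\kappa)$.
\end{remark}

\end{document}
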